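\documentclass[a4paper, DIV=12, 11pt]{scrartcl}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\setkomafont{title}{\normalfont\Large}
\title{Hadwiger's theorem and McMullen's conjecture for ball-bodies and other convex bodies with curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
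\maketitle

\begin{abstract}
A continuous, rigid motion invariant valuation that is defined only on the intersections of unit balls in $\R^n$ is proved to be a linear combination of the intrinsic volumes. If it is merely translation invariant, it is a uniform limit of linear combinations of boundedly many mixed volumes. Corresponding results hold for smooth convex bodies, and even for an arbitrarily small $C^2$-neighborhood of the ball, whereas Hadwiger's theorem fails on $C^3$-neighborhoods. The proofs rest on an extension theorem for valuations that have been mollified over the rotation group.
\end{abstract}

\section{Introduction}
Let $n\ge 2$, and let $\K(\R^n)$ be the space of non-empty compact convex sets in $\R^n$ with the Hausdorff metric. Given a family $\cC\subset\K(\R^n)$, we call $\mu:\cC\to\R$ a \emph{valuation} if
\begin{align*}
\mu(K)+\mu(L)=\mu(K\cup L)+\mu(K\cap L)
\end{align*}
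whenever all four sets belong to $\cC$. The basic examples are the mixed volumes $K\mapsto V(K[k],L_1,\dots,L_{n-k})$, and among them, up to normalization, the intrinsic volumes $V_0,\dots,V_n$. We write $\Val(\R^n)$ for the space of continuous, translation invariant valuations on all of $\K(\R^n)$. Two results on this space underlie much of integral geometry. The first is due to Hadwiger, with a short proof by Klain \cite{Klain}. The second was conjectured by McMullen \cite{McMullen80} and proved by Alesker.

\begin{theorem}[Hadwiger \cite{Hadwiger}, Alesker \cite{Alesker01}]\label{thm:classical}
The $\SO(n)$-invariant elements of $\Val(\R^n)$ are the linear combinations of $V_0,\dots,V_n$. Every element of $\Val(\R^n)$ is a limit of linear combinations of mixed volumes, uniformly on compact subsets of $\K(\R^n)$.
\end{theorem}

Classification theorems of this kind have since been found on other domains, such as convex functions \cite{CLM} and Lipschitz functions on the sphere \cite{CPTV}. Here we treat families of convex bodies defined by bounds on the curvature. The main example is the family $\cB^n$ of \emph{ball-bodies}, the non-empty intersections of closed unit balls. These are also known as spindle convex or strongly convex sets, and they are precisely the Minkowski summands of the unit ball $B$; see \cite{AF,BLNP} and \cite[Section 3.2]{Schneider}. They carry valuations of their own, for instance the upper semicontinuous relative affine surface area of Sch\"utt, Werner, and Yalikun \cite{SWY}. To our knowledge it has been open, even for $n=2$, whether there are also new \emph{continuous} invariant valuations on $\cB^n$.

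The classical methods do not apply to this problem. Apart from points, $\cB^n$ contains no polytopes and no lower dimensional bodies. A ball-body cannot be cut by a hyperplane within $\cB^n$, and $\GL(n,\R)$, whose representation theory Alesker used, does not act on $\cB^n$. We show that both parts of Theorem \ref{thm:classical} hold nevertheless, and for many other families as well.

Let $\K^\infty_+$ be the set of smooth convex bodies with strictly positive Gauss curvature, which we identify with their support functions on $S^{n-1}$. We call $\cC\subset\K(\R^n)$ \emph{admissible} if it is invariant under translations and $\SO(n)$ and has a dense subset $\cU\subset \K^\infty_+$ that is non-empty, open, and connected in the $C^2$-topology on $C^\infty(S^{n-1})$. Density and continuity always refer to the Hausdorff metric. The admissible families include
\begin{itemize}
\item the ball-bodies $\cB^n$, and the bodies that have $B$ as a summand,
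\item the bodies of class $C^m$ with strictly positive Gauss curvature, for $2\le m\le\infty$,
\item the smooth bodies with all radii of curvature in $(1-\epsilon,1+\epsilon)$, for any $0<\epsilon<1$,
\item $\K(\R^n)$ itself.
\end{itemize}

\begin{theorem}\label{thm:hadwiger}
Let $\cC$ be admissible. Every continuous valuation on $\cC$ that is invariant under translations and $\SO(n)$ is a linear combination of $V_0,\dots,V_n$.
\end{theorem}

\begin{theorem}\label{thm:mcmullen}
Let $\cC$ be admissible. Every continuous, translation invariant valuation on $\cC$ is a limit, uniformly on compact subsets of $\cC$, of linear combinations of at most $N_n$ mixed volumes, where $N_n$ depends only on $n$. For $\cC=\cB^n$ the convergence is uniform.
\end{theorem}

Both results come from an extension theorem. Recall that $\nu\in\Val(\R^n)$ is \emph{smooth} if $g\mapsto\nu\circ g^{-1}$ is a smooth map from $\GL(n,\R)$ to $\Val(\R^n)$, normed by $\sup_{K\subset B}|\nu(K)|$. For a continuous function $\mu$ on $\cC$ and $\rho\in C^\infty(\SO(n))$ we put
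\begin{align*}
\mu^\rho(K):=\int_{\SO(n)}\rho(g)\,\mu(gK)\,dg,\qquad K\in\cC,
\end{align*}
where $dg$ is the Haar probability measure.

\begin{theorem}\label{thm:extension}
Let $\mu$ be a continuous, translation invariant valuation on an admissible family $\cC$, and let $\rho\in C^\infty(\SO(n))$. Then $\mu^\rho$ is the restriction of a unique element of $\Val(\R^n)$, and this element is smooth.
\end{theorem}

\begin{corollary}\label{cor:transitive}
Let $\cC$ be admissible and let $G\subset\SO(n)$ be a compact subgroup acting transitively on $S^{n-1}$. Every continuous, translation and $G$-invariant valuation on $\cC$ extends uniquely to a $G$-invariant element of $\Val(\R^n)$.
\end{corollary}

Thus the Hadwiger-type theorems for the unitary group and the other transitive groups also hold on every admissible family. The mollification in Theorem \ref{thm:extension} cannot be omitted: in each degree $1\le k\le n-1$ there are continuous, translation invariant valuations on $\cB^n$ that have no extension to $\Val(\R^n)$. Moreover, Theorem \ref{thm:hadwiger} becomes false if $C^2$ is replaced by $C^3$ in the definition of admissibility.

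The proof has two steps. First, a smooth function on the sphere can be approximated uniformly, with bounded Hessians, by functions that are linear on many small caps. With a bounded number of such families of caps one covers the sphere, as in Ostrand's covering theorem \cite{Ostrand}. This forces all sufficiently high differences of $\mu$ to vanish, and it replaces the dissections of polytopes behind McMullen's polynomiality theorem \cite{McMullen77}. We thereby obtain multilinear forms of the type introduced by Goodey and Weil \cite{GW}, which are local as in \cite{Alesker00}. Second, after mollification these forms are given by differential operators. Testing with oscillating functions, as in compensated compactness \cite{Murat}, shows that the operators are null Lagrangians, and these were classified by Ball, Currie, and Olver \cite{BCO}. The extension is then an integral over the normal cycle. For smooth valuations on all of $\K(\R^n)$ such a representation is due to Alesker \cite{Alesker06}; a proof by localization was given by Hofst\"atter and Knoerr \cite{HK}, and \cite{KnoerrArea} contains a counterpart for area measures. The passage from the extension to boundedly many mixed volumes uses a theorem of Knoerr \cite{Knoerr}.

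Section \ref{sec:prelim} contains the approximation lemma and the results that we quote. Theorem \ref{thm:extension} and its consequences are proved in Section \ref{sec:proof}. In Section \ref{sec:general} we give the two counterexamples and a complete classification on planar ball-bodies. Section \ref{sec:questions} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}
\subsection{Approximation by locally linear functions}
Put $d:=n-1$. For $f\in C^\infty(S^{n-1})$ let $\tilde f$ be its $1$-homogeneous extension, and let $D^2f(u)=\nabla^2f(u)+f(u)\,Id$ be the restriction of $\Hess\tilde f(u)$ to $u^\perp$. We call $f$ \emph{linear} if $\tilde f$ is linear. The seminorm
\begin{align*}
\|f\|:=\max_{u\in S^{n-1}}|D^2f(u)|_{\mathrm{op}}
\end{align*}
vanishes on linear functions and satisfies
\begin{align}\label{eq:seminorm}
\inf_{\ell\ \mathrm{linear}}\|f-\ell\|_{C^2}\le c_n\|f\|.
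\end{align}
Indeed, choose $\ell$ so that $w=f-\ell$ and $\nabla w$ vanish at some point. Along the great circles through this point we have $|w''+w|\le\|f\|$, so $|w|\le2\|f\|$. Hence $|\nabla^2w|_{\mathrm{op}}\le3\|f\|$ and $|\nabla w|\le 3\pi\|f\|$.

We say that $a_1,\dots,a_N\in C^\infty(S^{n-1})$ are \emph{jointly flat} if every point of $S^{n-1}$ has a neighborhood on which at least one $a_i$ coincides with a linear function.

\begin{lemma}\label{lem:flat}
Let $N:=9^n$. There is a constant $C_0\ge1$, depending only on $n$, with the following property. For all $a_1,\dots,a_N\in C^\infty(S^{n-1})$ and $0<r<1/4$ there are jointly flat functions $a^r_1,\dots,a^r_N$ such that $\|a_i^r\|\le C_0\|a_i\|$, and $a_i^r\to a_i$ uniformly as $r\to0$.
\end{lemma}
\begin{proof}
Let $X\subset S^{n-1}$ be a maximal set with pairwise Euclidean distances at least $r$. By comparing volumes, a closed ball of radius $4r$ contains at most $9^n$ points of $X$. A greedy coloring therefore splits $X$ into sets $X_1,\dots,X_N$, in each of which the pairwise distances exceed $4r$.

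Fix $\chi\in C_c^\infty(\{|x|<2\})$ with $\chi=1$ on $B$, and set $\chi_p(u):=\chi((u-p)/r)$. For $p\in X_i$ let $\ell_p(u):=\langle\nabla\tilde a_i(p),u\rangle$ and $w_p:=a_i-\ell_p$. Define
\begin{align*}
a_i^r:=a_i-\sum_{p\in X_i}\chi_pw_p.
\end{align*}
The summands have disjoint supports, so $a_i^r=\ell_p$ on $\{|u-p|<r\}$ for $p\in X_i$. By maximality of $X$, these caps cover the sphere as $p$ runs through $X$. Thus the functions are jointly flat.

By Euler's relation, $\tilde w_p$ and its gradient vanish at $p$. On the ball $\{|x-p|\le 2r\}$ the norm of its Hessian is at most $2\|a_i\|$. Hence $|w_p|\le4r^2\|a_i\|$ and $|\nabla w_p|\le4r\|a_i\|$ on $\supp\chi_p$. The first bound gives the uniform convergence. Since $\nabla\chi_p=O(r^{-1})$ and $\nabla^2\chi_p=O(r^{-2})$, the identity
\begin{align*}
D^2(\chi_pw_p)=\chi_pD^2a_i+\nabla\chi_p\otimes\nabla w_p+\nabla w_p\otimes\nabla\chi_p+w_p\nabla^2\chi_p
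\end{align*}
gives the estimate for $\|a_i^r\|$.
\end{proof}

\subsection{Null Lagrangians and smooth valuations}
Our reference for convex bodies is \cite{Schneider}. A function $h\in C^\infty(S^{n-1})$ is the support function of a body in $\K_+^\infty$ if and only if $D^2h>0$. Hausdorff convergence is uniform convergence of support functions. Averaging $h_K$ over rotations with a smooth probability density preserves two-sided bounds on the radii of curvature, and this gives the density statements needed for the examples in the introduction. For $\cB^n$ one takes $\cU=\{h:0<D^2h<Id\}$ and replaces the averaged function $h$ by $(1-2\epsilon)h+\epsilon$.

If $\sigma_j$ denotes the $j$th elementary symmetric function of the eigenvalues, then for $K\in\K_+^\infty$ and $1\le k\le n$,
\begin{align}\label{eq:intrinsic}
V_k(K)=c_{n,k}\int_{S^{n-1}}h_K\,\sigma_{k-1}(D^2h_K)\,du,\qquad c_{n,k}>0.
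\end{align}

We need the classification of null Lagrangians in the scalar, second order case.

\begin{theorem}[Ball, Currie, Olver {\cite[Theorems 3.4 and 4.1]{BCO}}]\label{thm:BCO}
Let $p$ be a polynomial on the symmetric $d\times d$ matrices such that
\begin{align*}
\int_{(0,1)^d}p(A+\Hess G(z))\,dz=p(A)
\end{align*}
for all symmetric $A$ and all $G\in C_c^\infty((0,1)^d)$. Then $p(A)$ is a linear combination of the minors of $A$, where the minor of order $0$ is the constant $1$.
\end{theorem}

The normal cycle $\nc(K)\subset\R^n\times S^{n-1}$ of $K\in\K(\R^n)$ is the oriented Lipschitz manifold of pairs $(x,u)$ such that $u$ is an outer unit normal of $K$ at $x$. For $K\in\K_+^\infty$ it is parametrized by $u\mapsto(\nabla\tilde h_K(u),u)$. For every smooth $(n-1)$-form $\eta$ on $\R^n\times S^{n-1}$,
\begin{align}\label{eq:nc}
K\mapsto\int_{\nc(K)}\eta
\end{align}
is a continuous valuation on $\K(\R^n)$; see \cite[Section 2]{AleskerFu}. If \eqref{eq:nc} is translation invariant, it is smooth. Indeed, $\GL(n,\R)$ acts on it, up to sign, by pulling back $\eta$ along a smooth family of diffeomorphisms, and the mass of $\nc(K)$ is bounded for $K\subset B$.

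By a theorem of McMullen \cite{McMullen77}, $\nu(sK+tL)$ is a polynomial in $s,t\ge0$ for every $\nu\in\Val(\R^n)$ and all $K,L\in\K(\R^n)$. The $n$-homogeneous elements of $\Val(\R^n)$ are the multiples of the volume \cite{Hadwiger}. In the other degrees we use the following strong form of McMullen's conjecture, which according to \cite{Knoerr} was also observed by van Handel.

\begin{theorem}[Knoerr \cite{Knoerr}]\label{thm:knoerr}
For $0\le k\le n-1$, every smooth $k$-homogeneous element of $\Val(\R^n)$ is a linear combination of at most $2\binom{\binom{n+1}{2}+n-k-1}{n-k-1}$ mixed volumes.
\end{theorem}

\section{Proof of Theorem \ref{thm:extension}}\label{sec:proof}
Fix an admissible family $\cC$, a subset $\cU$ as in the definition, and a continuous, translation invariant valuation $\mu$ on $\cC$. The group of proper rigid motions is connected, so we may replace $\cU$ by the union of its images and assume that $\cU$ is invariant. By \eqref{eq:seminorm}, each $h\in\cU$ then has a neighborhood $\{f:\|f-h\|<\delta\}$ contained in $\cU$.

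We regard $\mu$ as a function of the support function and write $\Delta_a\mu(h):=\mu(h+a)-\mu(h)$. A tuple $(h;a_1,\dots,a_m)$ of smooth functions is \emph{permitted} if $h+\sum_it_ia_i\in\cU$ for all $t\in[0,1]^m$. In this case, by compactness, all smooth functions sufficiently $C^2$-close to this parallelepiped also lie in $\cU$.

\begin{lemma}\label{lem:local}
If $(h;a,b)$ is permitted and $\supp a\cap\supp b=\emptyset$, then $\Delta_a\Delta_b\mu(h)=0$.
\end{lemma}
\begin{proof}
First let $a,b\ge0$, and let $K,L$ have the support functions $h+a$ and $h+b$. Their minimum is $h$ and their maximum is $h+a+b$. So these are the support functions of $K\cap L$ and of the convex hull of $K\cup L$. We claim that $K\cup L$ is convex. Otherwise there is a point $z$ of the convex hull that lies in neither body. The set $\Omega:=\{u\in S^{n-1}:\langle z,u\rangle>h(u)\}$ is the trace of a convex cone not containing $0$, so it is connected. Since $\langle z,\cdot\rangle\le h+a+b$, it is covered by the disjoint open sets $\{a>0\}$ and $\{b>0\}$. It meets the first because $z\notin L$ and the second because $z\notin K$, a contradiction. The assertion is now the valuation property.

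In general, choose smooth $\chi\ge|a|$ and $\psi\ge|b|$ with disjoint supports. For $m\in\mathbb N$,
\begin{align*}
\Delta_a\Delta_b\mu(h)=\sum_{i,j=0}^{m-1}\Delta_{a/m}\Delta_{b/m}\mu\Big(h+\frac{ia+jb}{m}\Big).
\end{align*}
Write $a/m=(a+\chi)/m-\chi/m$ and $b/m=(b+\psi)/m-\psi/m$, and apply the identity $\Delta_{p-q}F(f)=\Delta_pF(f-q)-\Delta_qF(f-q)$ twice. Each summand becomes a signed sum of four second differences whose increments are non-negative and have disjoint supports. Their parallelograms lie within $C^2$-distance $O(1/m)$ of $h+[0,1]a+[0,1]b$. For large $m$ they are permitted, so these differences vanish by the first case.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $(h;a_0,a_1,\dots,a_N)$ is permitted and $a_1,\dots,a_N$ are jointly flat, then
\begin{align*}
\Delta_{a_0}\Delta_{a_1}\cdots\Delta_{a_N}\mu(h)=0.
\end{align*}
\end{lemma}
\begin{proof}
Choose a smooth partition of unity $\chi_1,\dots,\chi_q$ such that, near each $\supp\chi_p$, one of $a_1,\dots,a_N$ coincides with a linear function. Write $a_0$ as the sum of the list $\chi_1a_0/m,\dots,\chi_qa_0/m$, repeated $m$ times. The partial sums are within $C^2$-distance $O(1/m)$ of the segment $[0,1]a_0$. For large $m$, telescoping therefore reduces the claim to permitted tuples in which $a_0$ is replaced by some $b=\chi_pa_0/m$.

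Let $a_i$ agree with the linear function $\ell$ near $\supp b$. The difference in question is a signed sum of terms $\Delta_b\Delta_{a_i}\mu(f)$ with $(f;b,a_i)$ permitted. By translation invariance, $(f;b,a_i-\ell)$ is permitted and
\begin{align*}
\Delta_b\Delta_{a_i}\mu(f)=\Delta_b\Delta_{a_i-\ell}\,\mu(f).
\end{align*}
The right hand side vanishes by Lemma \ref{lem:local}.
\end{proof}

For smooth functions we write $f_j\rightharpoonup f$ if $f_j\to f$ uniformly and $\sup_j\|f_j\|_{C^2}<\infty$. For $k\ge1$, let $\mathcal M_k$ be the space of symmetric $k$-linear forms $M$ on $C^\infty(S^{n-1})$ with the following properties:
\begin{enumerate}
\item[(C)] $M(f_1^j,\dots,f_k^j)\to M(f_1,\dots,f_k)$ whenever $f_i^j\rightharpoonup f_i$ for all $i$;
\item[(L)] $M(f_1,\dots,f_k)=0$ if two of the arguments have disjoint supports;
\item[(T)] $M(f_1,\dots,f_k)=0$ if one of the arguments is linear.
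\end{enumerate}
By (C), such a form is continuous at $0$ for the $C^2$-norm, so
\begin{align}\label{eq:bounded}
|M(f_1,\dots,f_k)|\le C\prod_{i=1}^k\|f_i\|_{C^2}.
\end{align}

\begin{proposition}\label{prop:polynomial}
There are unique $M_0\in\R$ and $M_k\in\mathcal M_k$, $1\le k\le N=9^n$, such that
\begin{align*}
\mu(h)=M_0+\sum_{k=1}^NM_k(h,\dots,h)\qquad\text{for all }h\in\cU.
\end{align*}
\end{proposition}
\begin{proof}
Fix $h\in\cU$ and $\delta>0$ with $\{f:\|f-h\|<2\delta\}\subset\cU$. Suppose that $\|f-h\|<\delta$ and $\|a_i\|<\delta/(C_0(N+1))$ for $0\le i\le N$. With the functions from Lemma \ref{lem:flat}, the tuple $(f;a_0,a_1^r,\dots,a_N^r)$ is permitted. We apply Lemma \ref{lem:vanish} and let $r\to0$. Since $\mu$ is continuous in the Hausdorff metric,
\begin{align*}
\Delta_{a_0}\Delta_{a_1}\cdots\Delta_{a_N}\mu(f)=0.
\end{align*}

Let $W\subset C^\infty(S^{n-1})$ be a finite dimensional subspace containing $h$. On the convex open set $\{f\in W:\|f-h\|<\delta\}$ the function $\mu$ is continuous, and its distributional derivatives of order $N+1$ vanish. So it agrees there with a polynomial of degree at most $N$. These polynomials are compatible under inclusion of subspaces. They define a function $P_h$ on $C^\infty(S^{n-1})$ that is a polynomial of degree at most $N$ on every finite dimensional subspace and equals $\mu$ near $h$. Two such functions that agree on a non-empty $C^2$-open set are equal, as one sees by restricting to lines. Since $\cU$ is connected, $P:=P_h$ does not depend on $h$. Polarizing the homogeneous components of $P$ gives unique symmetric multilinear forms $M_k$. It remains to verify (C), (L), and (T).

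Let $f_j\rightharpoonup f$. There is $\epsilon>0$ such that $h+t(f_j-h)$ and $h+t(f-h)$ lie in $\cU$ for all $j$ and $0\le t\le\epsilon$. Lagrange interpolation at distinct nodes $t_0,\dots,t_N\in[0,\epsilon]$ gives constants $\gamma_i$ with
\begin{align*}
P(f_j)=\sum_{i=0}^N\gamma_i\,\mu\big(h+t_i(f_j-h)\big)\longrightarrow\sum_{i=0}^N\gamma_i\,\mu\big(h+t_i(f-h)\big)=P(f).
\end{align*}
Now $M_k(f_1,\dots,f_k)$ is a fixed linear combination of values of $P$ at fixed linear combinations of the $f_i$, so (C) follows.

If $a,b$ have disjoint supports and $f$ is arbitrary, the polynomial $s\mapsto\Delta_{sa}\Delta_{sb}P(h+s(f-h))$ vanishes near $0$ by Lemma \ref{lem:local}. Hence $\Delta_a\Delta_bP(f)=0$. Replacing $(f,a,b)$ by $(rf,sa,tb)$ and taking the coefficient of $r^{k-2}st$ yields $M_k(a,b,f,\dots,f)=0$, and (L) follows by polarization. In the same way, $\Delta_\ell P=0$ for linear $\ell$, which gives (T).
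\end{proof}

For $g\in\SO(n)$ put $g\cdot f:=f\circ g^{-1}$. For $M\in\mathcal M_k$ and $\rho\in C^\infty(\SO(n))$ define
\begin{align*}
M^\rho(f_1,\dots,f_k):=\int_{\SO(n)}\rho(g)\,M(g\cdot f_1,\dots,g\cdot f_k)\,dg.
\end{align*}
Then $M^\rho\in\mathcal M_k$, where (C) follows from \eqref{eq:bounded} and dominated convergence.

\begin{lemma}\label{lem:operator}
Let $M\in\mathcal M_k$ and $\rho\in C^\infty(\SO(n))$. There is a $(k-1)$-linear differential operator $E$ of finite order with smooth coefficients such that
\begin{align*}
M^\rho(f_1,\dots,f_k)=\int_{S^{n-1}}f_1\,E(f_2,\dots,f_k)\,du.
\end{align*}
For $k=1$ this means that $E$ is a smooth function.
\end{lemma}
\begin{proof}
Let $E_\rho(f_2,\dots,f_k)$ be the distribution $f_1\mapsto M^\rho(f_1,\dots,f_k)$. By \eqref{eq:bounded} and the Sobolev embedding, it belongs to $H^{-n-2}(S^{n-1})$, with norm at most $C_\rho\prod_{i\ge2}\|f_i\|_{C^2}$.

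For $X\in\mathfrak{so}(n)$ let $Xf:=\frac{d}{dt}\big|_0e^{tX}\cdot f$, and put $\rho_X(g):=\frac{d}{dt}\big|_0\rho(ge^{-tX})$. The invariance of the Haar measure gives
\begin{align*}
\sum_{i=1}^kM^\rho(f_1,\dots,Xf_i,\dots,f_k)=M^{\rho_X}(f_1,\dots,f_k).
\end{align*}
As $X$ is skew-adjoint, this says that
\begin{align*}
XE_\rho(f_2,\dots,f_k)=\sum_{i=2}^kE_\rho(f_2,\dots,Xf_i,\dots,f_k)-E_{\rho_X}(f_2,\dots,f_k).
\end{align*}
The spherical Laplacian $\Delta_S$ is a sum of squares of such vector fields. By iteration, $(1-\Delta_S)^pE_\rho(f_2,\dots,f_k)$ lies in $H^{-n-2}$ for every $p\in\mathbb N$, with norm at most $C_{p,\rho}\prod_{i\ge2}\|f_i\|_{C^{2p+2}}$. Thus $E:=E_\rho$ takes values in $C^\infty(S^{n-1})$. The case $p=n+1$ and the embedding $H^n\subset C^0$ give
\begin{align*}
\max_{S^{n-1}}|E(f_2,\dots,f_k)|\le C\prod_{i=2}^k\|f_i\|_{C^{2n+4}}.
\end{align*}

By (L), $E(f_2,\dots,f_k)(u)=0$ if some $f_i$ vanishes near $u$. In each argument, this value is therefore a distribution of order at most $2n+4$ supported at $u$. Hence it depends only on the $(2n+4)$-jets of the $f_i$ at $u$; see \cite[Theorem 2.3.4]{Hormander}. In local coordinates, the coefficients at $y_0$ are obtained by inserting the monomials $(y-y_0)^{\alpha_i}/\alpha_i!$. Expanding these in powers of $y$ shows that the coefficients are smooth in $y_0$.
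\end{proof}

\begin{proposition}\label{prop:minors}
The operator in Lemma \ref{lem:operator} satisfies
\begin{align*}
E(f,\dots,f)(u)=p_u(D^2f(u)),
\end{align*}
where $p_u$ is a linear combination of the minors of order $k-1$ of a symmetric bilinear form on $u^\perp$, and $p_u$ depends smoothly on $u$. In particular, $M^\rho=0$ if $k>n$.
\end{proposition}
\begin{proof}
We may assume that $k\ge2$. Fix $e\in S^{n-1}$, identify $e^\perp$ with $\R^d$, and describe a function $f$ on the open hemisphere around $e$ by $F(y):=\tilde f(e+y)$, $y\in\R^d$. Linear functions correspond to affine ones, and every $F\in C_c^\infty(\R^d)$ defines a smooth function on the sphere. For such functions, Lemma \ref{lem:operator} gives a finite sum
\begin{align*}
M^\rho(F_1,\dots,F_k)=\int_{\R^d}F_1\sum_{\alpha=(\alpha_2,\dots,\alpha_k)}c_\alpha\,\partial^{\alpha_2}F_2\cdots\partial^{\alpha_k}F_k\,dy
\end{align*}
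with uniquely determined smooth real coefficients $c_\alpha$. We show that $c_\alpha=0$ unless $|\alpha_2|=\dots=|\alpha_k|=2$.

By (T) and locality, the sum vanishes at $y_0$ if some $F_i$, $i\ge2$, is affine near $y_0$. Inserting the monomials $(y-y_0)^{\alpha_i}$ shows that $c_\alpha=0$ if $|\alpha_i|\le1$ for some $i$.

Next, let $q$ be the largest value of $|\alpha|:=\sum_i|\alpha_i|$ for which $c_\alpha\not\equiv0$; if there is none, nothing has to be shown. Extend $M^\rho$ complex multilinearly. Take $\xi_2,\dots,\xi_k\in\R^d$ and $\psi,\chi\in C_c^\infty(\R^d)$ with $\chi=1$ near $\supp\psi$, and set
\begin{align*}
F_1^\lambda:=\lambda^{-2}\psi\,e^{-\mathrm i\lambda\langle\xi_2+\dots+\xi_k,y\rangle},\qquad
F_j^\lambda:=\lambda^{-2}\chi\,e^{\mathrm i\lambda\langle\xi_j,y\rangle}\quad(2\le j\le k).
\end{align*}
As $\lambda\to\infty$, these functions tend to $0$ uniformly and remain bounded in $C^2$. By (C),
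\begin{align*}
M^\rho(F_1^\lambda,\dots,F_k^\lambda)=\lambda^{q-2k}\Big(\mathrm i^q\int_{\R^d}\psi\sum_{|\alpha|=q}c_\alpha\,\xi_2^{\alpha_2}\cdots\xi_k^{\alpha_k}\,dy+O(\lambda^{-1})\Big)
\end{align*}
tends to $0$. The integral is non-zero for some choice of $\psi$ and the $\xi_j$, so $q\le 2k-1$. There are $k-1$ multi-indices, each of length at least $2$. Hence each has length at most $3$.

For fixed $F_3,\dots,F_k$, the sum is thus a real differential operator of order at most $3$ in $F_2$. It equals its formal transpose because $M^\rho$ is symmetric. Transposition changes the sign of the third order coefficients, so they vanish. As $F_3,\dots,F_k$ are arbitrary, $c_\alpha=0$ whenever $|\alpha_2|=3$. The same applies to the other arguments.

It follows that
\begin{align*}
M^\rho(\psi,F,\dots,F)=\int_{\R^d}\psi(y)\,p(y,\Hess F(y))\,dy,
\end{align*}
where $p(y,\cdot)$ is a homogeneous polynomial of degree $k-1$ with coefficients smooth in $y$. Let $A$ be a symmetric matrix, and extend $G\in C_c^\infty((0,1)^d)$ periodically to $\R^d$. With $\psi,\chi$ as above,
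\begin{align*}
\chi(y)\Big(\tfrac12\langle Ay,y\rangle+\lambda^{-2}G(\lambda y)\Big)\rightharpoonup\tfrac12\chi(y)\langle Ay,y\rangle\qquad(\lambda\to\infty).
\end{align*}
Rapidly oscillating periodic functions converge weakly to their means, so (C) yields
\begin{align*}
\int_{\R^d}\psi(y)\int_{(0,1)^d}p(y,A+\Hess G(z))\,dz\,dy=\int_{\R^d}\psi(y)\,p(y,A)\,dy.
\end{align*}
Since $\psi$ is arbitrary, Theorem \ref{thm:BCO} shows that each $p(y,\cdot)$ is a linear combination of minors of order $k-1$.

Finally, let $u=(e+y)/|e+y|$. The orthogonal projection $\pi:e^\perp\to u^\perp$ is an isomorphism, and $\Hess F(y)=|e+y|^{-1}\pi^*D^2f(u)$. By the Cauchy--Binet formula, the span of the minors of a given order is preserved by a change of basis. This proves the claim on the hemisphere around $e$. As $e$ is arbitrary and $p_u$ is determined by $E$, it holds on the whole sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
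We begin with uniqueness. Suppose that $\nu\in\Val(\R^n)$ vanishes on $\cU$. For $K_0\in\cU$ and $K\in\K_+^\infty$, the polynomial $t\mapsto\nu((1-t)K_0+tK)$ on $[0,1]$ vanishes for small $t$. Hence $\nu(K)=0$, and $\nu=0$ by continuity.

Let $M_k$, $1\le k\le n$, be one of the forms from Proposition \ref{prop:polynomial}, and let $p_u$ be the polynomials that Proposition \ref{prop:minors} assigns to $M_k^\rho$. For a local orthonormal frame $e_1,\dots,e_d$ of $TS^{n-1}$, consider the $1$-forms $\theta_a:=\langle dx,e_a(u)\rangle$ and $\omega_a:=\langle du,e_a(u)\rangle$. Under $u\mapsto(\nabla\tilde h(u),u)$, the form $\theta_a$ pulls back to $\sum_b(D^2h)_{ab}\,\omega_b$. Therefore, if $|I|=|J|=k-1$, the form
\begin{align*}
\bigwedge_{a\in I}\theta_a\wedge\bigwedge_{b\notin J}\omega_b
\end{align*}
pulls back, up to sign, to the $(I,J)$-minor of $D^2h$ times the volume form. A fixed linear right inverse expresses $p_u$ in these minors with smooth coefficients. Using a partition of unity, we obtain a smooth $(n-1)$-form $\eta_k$ on $\R^n\times S^{n-1}$ that pulls back to $p_u(D^2h)$ times the volume form for every $h$. Define
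\begin{align*}
\nu_k(K):=\int_{\nc(K)}\langle x,u\rangle\,\eta_k,\qquad K\in\K(\R^n).
\end{align*}
This is a continuous valuation. Since $\langle x,u\rangle=h_K(u)$ on $\nc(K)$, we have for $K\in\K_+^\infty$
\begin{align}\label{eq:nu}
\nu_k(K)=\int_{S^{n-1}}h_K\,p_u(D^2h_K)\,du=M_k^\rho(h_K,\dots,h_K).
\end{align}
By (T) and continuity, $\nu_k$ is translation invariant and $k$-homogeneous. Being of the form \eqref{eq:nc}, it is smooth.

Let $\nu_0$ be the constant $M_0\int\rho\,dg$. As $M_k^\rho=0$ for $k>n$, Proposition \ref{prop:polynomial} gives $\mu^\rho=\nu_0+\dots+\nu_n$ on $\cU$. Both sides are continuous on $\cC$, and $\cU$ is dense, so they agree on $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hadwiger}]
If $\mu$ is $\SO(n)$-invariant, then so are the forms $M_k$, by uniqueness. For $\rho=1$ we thus have $\mu=\mu^\rho=\nu_0+\dots+\nu_n$, and for each $k\ge1$ the family $(p_u)_u$ is $\SO(n)$-equivariant. On diagonal matrices, $p_u$ is a linear combination of products of $k-1$ distinct diagonal entries. It is symmetric in these entries, because every permutation is induced by a signed permutation matrix of determinant $1$. Every symmetric matrix can be diagonalized by a rotation, so $p_u=c(u)\,\sigma_{k-1}$. By transitivity, $c(u)$ is constant. Now \eqref{eq:intrinsic} and \eqref{eq:nu} show that $\nu_k$ is a multiple of $V_k$.
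\end{proof}

This argument does not use Hadwiger's theorem, which is the special case $\cC=\K(\R^n)$.

\begin{proof}[Proof of Theorem \ref{thm:mcmullen}]
Let $\rho_j$ be smooth probability densities on $\SO(n)$ whose supports shrink to the identity. If $Z\subset\cC$ is compact, then $(g,K)\mapsto\mu(gK)$ is uniformly continuous on $\SO(n)\times Z$. Hence $\mu^{\rho_j}\to\mu$ uniformly on $Z$. By the proof of Theorem \ref{thm:extension}, each $\mu^{\rho_j}$ is the restriction of a sum of smooth valuations of degrees $0,\dots,n$. The one of degree $n$ is a multiple of the volume, and Theorem \ref{thm:knoerr} applies to the others. For the last assertion, note that every ball-body has a translate in the compact set $\{K\in\cB^n:K\subset B\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transitive}]
Average the approximating valuations from Theorem \ref{thm:mcmullen} over $G$. Since the $G$-orbits in $\cC$ are compact, this exhibits $\mu$ as a pointwise limit of restrictions of $G$-invariant elements of $\Val(\R^n)$. These form a finite dimensional space by a theorem of Alesker \cite{Alesker00}, and a finite dimensional space of functions is closed under pointwise limits. Uniqueness was shown in the proof of Theorem \ref{thm:extension}.
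\end{proof}

\section{Extension of valuations in the general case}\label{sec:general}
Let $S_k(K)$ denote the $k$th area measure of $K$, normalized so that $S_k(B)$ is the spherical Lebesgue measure. It is a weakly continuous, translation invariant, measure-valued valuation \cite[Section 4.2]{Schneider}.

\begin{proposition}\label{prop:L1}
Let $1\le k\le n-1$. For every $w\in L^1(S^{n-1})$,
\begin{align*}
\mu_w(K):=\int_{S^{n-1}}w\,dS_k(K)
\end{align*}
is a continuous, translation invariant valuation on $\cB^n$. For $w(u)=|u_1|^{-1/2}$ it is not the restriction of an element of $\Val(\R^n)$.
\end{proposition}
\begin{proof}
If $K+L=B$, then $S_k(K)\le S_k(B)$, because mixed area measures are multilinear and non-negative. Hence $|\mu_w|\le\|w\|_{L^1}$ on $\cB^n$. The first claim follows by approximating $w$ in $L^1$ by continuous functions.

Now let $w(u)=|u_1|^{-1/2}$, which is integrable, and suppose that $\nu\in\Val(\R^n)$ extends $\mu_w$. For $K\in\K_+^\infty$ put $K_t:=\frac{1-t}{2}B+tK$. Both $\nu(K_t)$ and $\int w\,dS_k(K_t)$ are polynomials in $t\in[0,1]$, and they agree for small $t$. So $\nu(K)=\int w\,dS_k(K)$ on $\K_+^\infty$. Let $Q$ be a $k$-dimensional cube with an edge parallel to the first coordinate axis. The measure $S_k(Q)$ is non-zero and concentrated on $\{u_1=0\}$. If $K_j\in\K_+^\infty$ converge to $Q$, then for every $R>0$,
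\begin{align*}
\nu(Q)=\lim_{j\to\infty}\nu(K_j)\ge\lim_{j\to\infty}\int_{S^{n-1}}\min(w,R)\,dS_k(K_j)=R\,S_k(Q,S^{n-1}).
\end{align*}
This is impossible.
\end{proof}

In the plane, these examples account for the whole difference between $\cB^2$ and $\K(\R^2)$.

\begin{proposition}
The continuous, translation invariant valuations on $\cB^2$ are precisely the maps
\begin{align*}
K\mapsto c_0+\int_{S^1}w\,dS_1(K)+c_2V_2(K),\qquad c_0,c_2\in\R,\ w\in L^1(S^1).
\end{align*}
\end{proposition}
\begin{proof}
Let $\mu$ be such a valuation, and put $\mu_k(K):=M_k(h_K,\dots,h_K)$ on $\cU=\{0<D^2h<Id\}$. Each $\mu_k$ is a fixed linear combination of maps $K\mapsto\mu(tK)$ with $0<t\le1$, so it extends continuously to $\cB^2$. By Section \ref{sec:proof}, the mollifications of $\mu_k$ vanish for $k>2$ and are multiples of $V_2$ for $k=2$. The same then holds for $\mu_k$. The function $\mu_0$ is constant, and $\mu_1$ is affine with respect to Minkowski combinations and vanishes on points.

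Let $W:=\{s\in L^\infty(S^1):\int s(u)\,u\,du=0\}$, a weak* closed subspace. The map $K\mapsto h_K''+h_K$, which gives the density of $S_1(K)$, is an affine bijection from $\cB^2$ modulo translations onto $\{s\in W:0\le s\le1\}$. It is continuous for the weak* topology, hence a homeomorphism by compactness. Its image contains the ball of radius $1/2$ around the constant $1/2$. So $\mu_1$ extends to a linear functional on $W$ that is weak* continuous on bounded sets. By the Krein--\v Smulian and Hahn--Banach theorems, it is given by some $w\in L^1(S^1)$. The converse follows from Proposition \ref{prop:L1}.
\end{proof}

Our last example shows that a bound on the derivative of the curvature destroys Hadwiger's theorem.

\begin{proposition}
Let $0<\epsilon<1$, and let $\cC_\epsilon$ be the set of all $h\in\K_+^\infty$ with $\|h-1\|<\epsilon$ and $\max|\nabla D^2h|<\epsilon$. This family is convex, $C^3$-open, and invariant under rigid motions. The map
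\begin{align*}
\mu(K):=\int_{S^{n-1}}\tr\big((D^2h_K)^2\big)\,du
\end{align*}
is a continuous, rigid motion invariant valuation on $\cC_\epsilon$ that is not a linear combination of intrinsic volumes.
\end{proposition}
\begin{proof}
The assertions on $\cC_\epsilon$ and the invariance of $\mu$ are clear. Suppose that $K$, $L$, $K\cup L$, and $K\cap L$ belong to $\cC_\epsilon$. The last two have the support functions $\max(h_K,h_L)$ and $\min(h_K,h_L)$. The valuation identity holds for the integrands on $\{h_K\ne h_L\}$ and on the interior of $\{h_K=h_L\}$, and hence everywhere by continuity. By \eqref{eq:seminorm} and the Arzel\`a--Ascoli theorem, Hausdorff convergence within $\cC_\epsilon$ implies $C^2$-convergence. So $\mu$ is a continuous valuation.

Let $\Delta_SY=-\lambda Y$ and $\int Y^2\,du=1$. Then $\tr D^2Y=(d-\lambda)Y$, and $1+tY\in\cC_\epsilon$ for small $t$. The coefficient of $t^2$ in $V_k(1+tY)$ is a multiple of $\int Y\tr D^2Y\,du=d-\lambda$, with a factor depending only on $n$ and $k$. The coefficient of $t^2$ in $\mu(1+tY)$ is $\int\tr((D^2Y)^2)\,du\ge(\lambda-d)^2/d$. Letting $\lambda\to\infty$ proves the claim.
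\end{proof}

\section{Questions}\label{sec:questions}
For $n\ge3$, Theorem \ref{thm:mcmullen} describes the continuous, translation invariant valuations on $\cB^n$ only up to uniform limits. Proposition \ref{prop:L1} shows that these limits need not extend.
\begin{question}
Is there an explicit description of these valuations for $n\ge3$, at least in degree $n-1$?
\end{question}

Both steps of our proof use continuity along sequences with oscillating Hessians. This is exactly what fails for the relative affine surface area of \cite{SWY}.
\begin{question}
Which rigid motion invariant valuations on $\cB^n$ are upper semicontinuous?
\end{question}

Translation invariance enters through Lemma \ref{lem:vanish}, where the same linear function can be subtracted from every support function. There is no such operation in spaces of non-zero curvature.
\begin{question}
Does the analog of Theorem \ref{thm:hadwiger} hold for intersections of congruent balls in spherical or hyperbolic space, and for compact intersections of horoballs?
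\end{question}

\begin{thebibliography}{99}

\bibitem{Alesker00}
S.~Alesker.
\newblock On P. McMullen's conjecture on translation invariant valuations.
\newblock {\em Adv. Math.}, 155:239--263, 2000.

\bibitem{Alesker01}
S.~Alesker.
\newblock Description of translation invariant valuations on convex sets with solution of P. McMullen's conjecture.
\newblock {\em Geom. Funct. Anal.}, 11:244--272, 2001.

\bibitem{Alesker06}
S.~Alesker.
\newblock Theory of valuations on manifolds. I. Linear spaces.
\newblock {\em Israel J. Math.}, 156:311--339, 2006.

\bibitem{AleskerFu}
S.~Alesker and J.~H.~G. Fu.
\newblock Theory of valuations on manifolds. III. Multiplicative structure in the general case.
\newblock {\em Trans. Amer. Math. Soc.}, 360:1951--1981, 2008.

\bibitem{AF}
S.~Artstein-Avidan and D.~I. Florentin.
\newblock The class of ball bodies.
\newblock Preprint, 2025.

\bibitem{BCO}
J.~M. Ball, J.~C. Currie, and P.~J. Olver.
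\newblock Null Lagrangians, weak continuity, and variational problems of arbitrary order.
\newblock {\em J. Funct. Anal.}, 41:135--174, 1981.

\bibitem{BLNP}
K.~Bezdek, Z.~L\'angi, M.~Nasz\'odi, and P.~Papez.
\newblock Ball-polyhedra.
\newblock {\em Discrete Comput. Geom.}, 38:201--230, 2007.

\bibitem{CLM}
A.~Colesanti, M.~Ludwig, and F.~Mussnig.
\newblock The Hadwiger theorem on convex functions, I.
\newblock {\em Geom. Funct. Anal.}, 34:1839--1898, 2024.

\bibitem{CPTV}
A.~Colesanti, D.~Pagnini, P.~Tradacete, and I.~Villanueva.
\newblock A class of invariant valuations on $\mathrm{Lip}(S^{n-1})$.
\newblock {\em Adv. Math.}, 366:107069, 2020.

\bibitem{GW}
P.~Goodey and W.~Weil.
\newblock Distributions and valuations.
\newblock {\em Proc. London Math. Soc. (3)}, 49:504--516, 1984.

\bibitem{Hadwiger}
H.~Hadwiger.
\newblock {\em Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}.
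\newblock Springer, Berlin, 1957.

\bibitem{HK}
G.~C. Hofst\"atter and J.~Knoerr.
\newblock Localization of valuations and Alesker's irreducibility theorem.
\newblock Preprint, 2025.

\bibitem{Hormander}
L.~H\"ormander.
\newblock {\em The analysis of linear partial differential operators. I}.
\newblock Springer, Berlin, 2003.

\bibitem{Klain}
D.~A. Klain.
\newblock A short proof of Hadwiger's characterization theorem.
\newblock {\em Mathematika}, 42:329--339, 1995.

\bibitem{Knoerr}
J.~Knoerr.
\newblock Smooth valuations on convex bodies and finite linear combinations of mixed volumes.
\newblock arXiv:2312.08183, 2023.

\bibitem{KnoerrArea}
J.~Knoerr.
\newblock Translation invariant area measures on convex bodies.
\newblock arXiv:2605.30927, 2026.

\bibitem{McMullen77}
P.~McMullen.
\newblock Valuations and Euler-type relations on certain classes of convex polytopes.
\newblock {\em Proc. London Math. Soc. (3)}, 35:113--135, 1977.

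\bibitem{McMullen80}
P.~McMullen.
\newblock Continuous translation-invariant valuations on the space of compact convex sets.
\newblock {\em Arch. Math. (Basel)}, 34:377--384, 1980.

\bibitem{Murat}
F.~Murat.
\newblock Compacit\'e par compensation: condition n\'ecessaire et suffisante de continuit\'e faible sous une hypoth\`ese de rang constant.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 8:69--102, 1981.

\bibitem{Ostrand}
P.~A. Ostrand.
\newblock Dimension of metric spaces and Hilbert's problem 13.
\newblock {\em Bull. Amer. Math. Soc.}, 71:619--622, 1965.

\bibitem{Schneider}
R.~Schneider.
\newblock {\em Convex bodies: the Brunn--Minkowski theory}.
\newblock Cambridge University Press, Cambridge, expanded edition, 2014.

\bibitem{SWY}
C.~Sch\"utt, E.~M. Werner, and D.~Yalikun.
\newblock Floating bodies for ball-convex bodies.
\newblock Preprint, 2025.

\end{thebibliography}
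\end{document}
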